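# Defining Equations and Syzygies of the Garsia–Haiman Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q,t$-Kostka coefficients are the bigraded multiplicities of the Garsia–Haiman ring $R_\mu=\mathbb C[x_1,y_1,\dots,x_n,y_n]/J_\mu$. We prove, for every partition $\mu$, that $J_\mu$ is generated by polynomials that are symmetric in a subset of the points $(x_i,y_i)$ and free of the others. These polynomials are read off from the kernels of explicit integer matrices. This extends to two sets of variables the form of Tanisaki's presentation in the Kostka–Foulkes case. It is the first case of a theorem on the whole minimal free resolution: the $i$-th syzygies of $R_\mu$ contain only irreducible representations with at most $i+1$ rows.

## Introduction

Garsia and Zabrocki [10] deduced the polynomiality of the $q,t$-Kostka coefficients from that of the Kostka–Foulkes coefficients. Both families are graded multiplicities in quotients of polynomial rings, and this is what explains their positivity. It is natural to ask how much of the one-parameter theory survives at the level of these rings.

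In the one-parameter case the defining ideal is known. By De Concini–Procesi [5] and Tanisaki [19], it is generated by elementary symmetric functions of subsets of the variables. This presentation underlies the work of Garsia–Procesi [9]. The two-parameter ring of Garsia–Haiman [7] is instead defined through the annihilator of a determinant. To our knowledge, no generating set for this annihilator has been described for general shapes. The available information comes from three directions:

1. Explicit ideals or bases for special shapes, such as hooks and two columns (Garsia–Haiman [8], Aval [2], Assaf–Garsia [1]).
2. The Hilbert scheme of points in the plane (Haiman [13], [14]).
3. Fusion products and generalized Demazure modules (Khoroshkin–Makedonskyi [15], [16]).

The second approach determines the character of the ring for every shape. We show here that it also controls the relations and all their syzygies. To state the results we need some notation.

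Write $p_i=(x_i,y_i)$ and $A_n=\mathbb C[p_1,\dots,p_n]$. The group $S_n$ permutes the points, and $V_\lambda$ denotes its irreducible representation indexed by $\lambda$, a partition with $\ell(\lambda)$ rows. We regard $\mathbb C$ as the $A_n$-module at the origin. By Weyl's theorem the invariants are generated by the power sums
$$\pi_{ab}=\sum_{i=1}^n x_i^ay_i^b,\qquad 1\le a+b\le n. \tag{I.1}$$
We identify a partition with its set of cells in $\mathbb N^2$. For a list $D$ of $s$ cells put
$$\Delta_D=\det\Big\|\frac{x_i^ay_i^b}{a!\,b!}\Big\|_{1\le i\le s,\ (a,b)\in D}. \tag{I.2}$$
For $\mu\vdash n$, the Garsia–Haiman ideal and ring are
$$J_\mu=\{g\in A_n: g(\partial)\Delta_\mu=0\},\qquad R_\mu=A_n/J_\mu. \tag{I.3}$$
Haiman [13] proved that $R_\mu$ affords the regular representation, and that $V_\lambda$ occurs in it with bigraded multiplicity $\tilde K_{\lambda\mu}(q,t)=t^{n(\mu)}K_{\lambda\mu}(q,1/t)$.

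For $1\le s\le n$ set
$$\mathfrak a_s(\mu)=\{g\in A_s^{S_s}: g(\partial)\Delta_D=0\ \text{ for all } D\subseteq\mu \text{ with } |D|=s\}. \tag{I.4}$$
Laplace expansion shows at once that these polynomials, placed on any $s$ of the points, lie in $J_\mu$. Our main result is that essentially nothing else is needed.

**Theorem I.1.** *For every $\mu\vdash n$, the ideal $J_\mu$ is generated by the power sums I.1 and the polynomials*
$$g(p_{i_1},\dots,p_{i_s}),\qquad 1\le s\le n/2,\quad i_1<\dots<i_s,\quad g\in\mathfrak a_s(\mu). \tag{I.5}$$

Thus the ring that carries all the $\tilde K_{\lambda\mu}(q,t)$ is determined by its components with at most two rows. Theorem I.1 follows from the case $i=1$ of the next result.

**Theorem I.2.** *If $V_\lambda$ occurs in $\operatorname{Tor}_i^{A_n}(R_\mu,\mathbb C)$, then*
$$\ell(\lambda)\le i+1. \tag{I.6}$$
*The same holds for the fiber of the Procesi bundle at any subscheme supported at the origin.*

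The bound is sharp. When $\mu$ is a single row, $R_\mu$ is a complete intersection and its $i$-th Tor contains $\Lambda^i\mathbb C^n$.

Our proof uses Haiman's theorem and a theorem of Ginzburg [11]. We do not obtain closed formulas for a basis of $\mathfrak a_s(\mu)$, which we describe only as the kernel of an explicit matrix. Nor do we obtain a tableau rule for the $q,t$-Kostka coefficients.

There are two sections. The first proves Theorems I.2 and I.1. The second makes the relations explicit and draws two consequences for the Hilbert scheme.

## 1. Tautological bundles and the bound on syzygies

Let $H_n$ be the Hilbert scheme of $n$ points in $\mathbb C^2$, and $Z_n$ the locus of subschemes supported at the origin. Let $B_n$ be the tautological bundle, with fiber $\mathbb C[x,y]/I$ at $I$, and put $\mathcal O(1)=\det B_n$. Let $X_n$ be the reduced fiber product of $H_n$ and $\mathbb C^{2n}$ over $\mathbb C^{2n}/S_n$. We use the following facts.

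**(a)** $H_n$ and the nested Hilbert scheme $H_{n-1,n}$ are smooth and irreducible of dimension $2n$, and $\dim Z_n=n-1$ (see [3], [4]).

**(b)** (Haiman [13].) $X_n$ is irreducible and Gorenstein, with dualizing sheaf $\mathcal O(-1)$. The map $X_n\to\mathbb C^{2n}$ is projective, and is an isomorphism where the points are distinct. The direct image $P_n$ of $\mathcal O_{X_n}$ on $H_n$ is a vector bundle, the Procesi bundle. Its fiber $R_I$ at $I$ is a Gorenstein quotient of $A_n$, whose socle is the sign representation when $I\in Z_n$. At the monomial ideal of $\mu$ this fiber is $R_\mu$.

**(c)** (Haiman [13], §3.8.) The natural map $g:H_{n-1,n}\times_{H_{n-1}}X_{n-1}\to X_n$ satisfies $Rg_*\mathcal O=\mathcal O$.

**(d)** (Ginzburg [11], Theorem 1.6.1.) Let $\mathsf B\subset GL_j$ be a Borel subgroup, with Lie algebra $\mathfrak b$ and nilradical $\mathfrak n$. On $GL_j\times^{\mathsf B}(\mathfrak b\times\mathfrak b)$ the commutator is a section of the bundle with fiber $\mathfrak n$. Its Koszul complex has hypercohomology only in degree $0$.

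Tensoring (d) with a rational $GL_j$-module $L$ and taking invariants gives
$$H^i\big(\mathsf B,\ \mathbb C[\mathfrak b\times\mathfrak b]\otimes\Lambda^\bullet\mathfrak n^*\otimes L\big)=0\qquad(i\ne0). \tag{1.1}$$

Our first aim is to show that the cohomology of the $d$-th tensor power of $B_n$, twisted by $\mathcal O(-1)$, is built from pieces that involve at most $d$ of the $n$ points. Fix $d\ge0$. All constructions up to Theorem 1.1 respect the bigrading.

Let $B$ be a vector bundle on a scheme $S$, equipped with commuting endomorphisms $\xi,\eta$ and a section $v$. For $B_m$ these are multiplication by $x$, multiplication by $y$, and the section $1$. For $j\ge 0$ put
$$\tilde B=B\oplus\mathcal Oe_1\oplus\dots\oplus\mathcal Oe_j.$$
Let $\mathfrak u$ consist of the endomorphisms of $\tilde B$ that send $B$ into $\langle e_1,\dots,e_j\rangle$ and each $e_i$ into $\langle e_{i+1},\dots,e_j\rangle$. Over $S\times\mathbb C^{2j}$, with coordinates $(x_i',y_i')$ on the second factor, let $E$ be the bundle of triples
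$$\tilde\xi\in\big(\xi\oplus\operatorname{diag}(x'_i)\big)+\mathfrak u,\qquad
\tilde\eta\in\big(\eta\oplus\operatorname{diag}(y'_i)\big)+\mathfrak u,\qquad
\tilde v\in v+\langle e_1,\dots,e_j\rangle .$$
The commutator $[\tilde\xi,\tilde\eta]$ is a section of $\mathfrak u$ on $E$. Let $\mathcal K$ be its Koszul complex. The group $\exp\mathfrak u$ acts on these data, and so does the torus $T=(\mathbb C^*)^j$ that scales the $e_i$. Define
$$W_j(B)=C^\bullet\big(\mathfrak u,\ \mathcal K\otimes\tilde B^{\otimes d}\big)_{(1,\dots,1)}, \tag{1.2}$$
the part of $T$-weight $(1,\dots,1)$ in the Chevalley–Eilenberg complex. This is a complex on $S\times\mathbb C^{2j}$. Forgetting the differential, it is that weight space in
$$\Lambda\mathfrak u^*\otimes\Lambda\mathfrak u^*\otimes\operatorname{Sym}\big(\mathfrak u^*\oplus\mathfrak u^*\oplus\langle e_1^*,\dots,e_j^*\rangle\big)\otimes\tilde B^{\otimes d}.$$
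The generators of the first three factors have weights $-\epsilon_i$ and $\epsilon_k-\epsilon_i$ with $k<i$, and $\mathfrak u^*$ depends covariantly on $B$. We therefore have the following properties.

* $W_j(B)$ is bounded, and each term is a finite sum of Schur functors of $B$. Also $W_0(B)=B^{\otimes d}$, and $W_j(B)=0$ for $j>d$.
* A map of bundles respecting $\xi,\eta,v$ induces a map of the complexes $W_j$.
* There is a chain map $\mathrm{ev}:W_j(B)\to\tilde B^{\otimes d}$, natural in $B$. It discards the terms with exterior factors, and evaluates the rest at the triple with zero $\mathfrak u$-parts and $\tilde v=v+e_1+\dots+e_j$.

Now take $m\ge1$, $S=H_{m-1}$, $B=B_{m-1}$ and $j=1$. Let $\rho:H_{m-1,m}\to H_{m-1}\times\mathbb C^2$ record the smaller subscheme and the added point $(x,y)$. Let $\mathcal L$ be the kernel of $B_m\to B_{m-1}$. The following description of $\rho$ is standard; compare [6] and [12].

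**Proposition 1.1.** *In this situation the commutator is a regular section on $E$. The group $\exp\mathfrak u$ acts freely on its zero scheme, and the quotient $C$ is a cone over $H_{m-1}\times\mathbb C^2$ whose projectivization is $H_{m-1,m}$. Moreover*
$$R\rho_*\mathcal L^k=(\mathcal O_C)_k\quad(k\ge0),\qquad R\rho_*\mathcal L^{-1}=\mathcal O, \tag{1.3}$$
*where $(\mathcal O_C)_k$ denotes the functions of degree $k$ on the cone.*

**Proof.** A point of $E$ is a triple $(\alpha,\beta,c)\in B^*\oplus B^*\oplus\mathcal O$, and the commutator is $\alpha(\eta-y)-\beta(\xi-x)$. An element $u\in\mathfrak u=B^*$ acts as translation by
$$\big(u(\xi-x),\ u(\eta-y),\ u(v)\big).$$
Since $v$ is cyclic, these translations form a subbundle of $E$. The quotient $\mathcal E$ has rank $m$, and $C\subseteq\mathcal E$.

For a commuting triple, $\tilde v$ fails to be cyclic exactly when it generates a complement to $e_1$. This happens exactly when the triple has image $0$ in $\mathcal E$. So $H_{m-1,m}$ is the zero scheme of a section of $B^*\otimes\mathcal L$ on $\mathbb P(\mathcal E)$, where $\mathcal L$ is the hyperplane bundle. We have $\dim\mathbb P(\mathcal E)=3m-1$ and $\operatorname{rk}B=m-1$, so this section is regular by (a). It follows that $\dim C=2m+1$, and the commutator is regular on $\mathcal E$ and on $E$ as well.

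The Koszul resolution of $\mathcal L^k$ has terms $\Lambda^iB\otimes\mathcal L^{k-i}$ with $0\le i\le m-1$. For $k\ge0$ none of these has higher cohomology on $\mathbb P^{m-1}$, which gives the first formula.

For $k=-1$ only the last term contributes, so $R\rho_*\mathcal L^{-1}$ is a line bundle in degree $0$. Evaluation at the added point is a map $\mathcal L\to\mathcal O$. The resulting section of $\rho_*\mathcal L^{-1}$ does not vanish where $(x,y)$ lies outside the smaller subscheme. That locus has complement of codimension at least $2$, so the section vanishes nowhere. ∎

**Proposition 1.2.** *For $m\ge1$ and $j\ge0$ there is a distinguished triangle*
$$W_{j+1}(B_{m-1})\longrightarrow R\rho_*\big(W_j(B_m)\otimes\mathcal L^{-1}\big)\longrightarrow W_j(B_{m-1})\otimes\mathbb C[x,y]\longrightarrow \tag{1.4}$$
*Where the added point lies outside the smaller subscheme, the first map commutes with $\mathrm{ev}$, and the second is induced by the projection $B_m\to B_{m-1}$.*

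**Proof.** The bundle $B\oplus\mathcal Oe_1$ descends to a $\mathbb C^*$-equivariant bundle $B'$ on $C$. It carries commuting endomorphisms and a section, and it is an extension of $B$ by $\mathcal L$. Away from the vertex it is the pullback of $B_m$.

In the definition of $W_{j+1}(B)$, consider the part of the Koszul complex that belongs to the row of $e_1$. By Proposition 1.1 it may be replaced by the structure sheaf of its zero scheme. The Lie algebra $\mathfrak u$ is the semidirect product of $B^*$, corresponding to this row, with the ideal formed by the remaining rows. Taking cochains for the ideal produces $W_j(B\oplus\mathcal Oe_1)$. Since $B^*$ acts freely, taking cochains for $B^*$ is descent to $C$. Therefore
$$W_{j+1}(B)\simeq\Gamma\big(C,\ W_j(B')\otimes\mathcal L^{-1}\big)^{\mathbb C^*}, \tag{1.5}$$
where sections are taken relative to the base.

The map $W_j(B')\to W_j(B)$ is surjective in each degree. Let $W^+$ be its kernel. The complex $W_j(B)\otimes\mathcal L^{-1}$ has no invariant sections on $C$, so $W_j(B')$ may be replaced by $W^+$ in 1.5. Each term of $W^+\otimes\mathcal L^{-1}$ is filtered by bundles pulled back from the base and tensored with $\mathcal L^k$, where $k\ge0$. By the first formula in 1.3, restriction to the complement of the vertex gives
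$$W_{j+1}(B)\simeq R\rho_*(W^+\otimes\mathcal L^{-1}).$$
By the second formula, $R\rho_*(W_j(B)\otimes\mathcal L^{-1})$ is the third term of 1.4. This proves the existence of the triangle.

Where the added point lies outside the smaller subscheme, $\rho$ is an isomorphism, with inverse given by the triple $(0,0,1)$. Each map above commutes with evaluation at this triple, which gives the last assertion. ∎

Define a complex of $A_{m+j}$-modules by
$$N_{m,j}=R\Gamma\big(X_m\times\mathbb C^{2j},\ \mathcal O(-1)\otimes W_j(B_m)\big), \tag{1.6}$$
where the last $j$ points are numbered $m+1,\dots,m+j$. Where all the points are distinct, evaluation at the points trivializes $B_m$ and $\mathcal O(-1)$. Hence $\mathrm{ev}$ assigns to each $g\in H^0(N_{m,j})$ a family of rational functions $g_f$, indexed by the maps $f:[d]\to[m+j]$. We call these the *components* of $g$.

**Proposition 1.3.** *Each $N_{m,j}$ is a finitely generated bigraded module in degree $0$, and its elements are determined by their components. For $m\ge1$ there are exact sequences*
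$$0\to N_{m-1,j+1}\to N_{m,j}\to N_{m-1,j}\otimes\mathbb C[p_m]\to0. \tag{1.7}$$
*The first map preserves components, and the second deletes those with $m\in\operatorname{im}f$. In particular*
$$N_{0,n}=\{g\in N_{n,0}: g_f=0\text{ unless } f \text{ is onto}\}. \tag{1.8}$$

**Proof.** By (c), we may compute $N_{m,j}$ on $H_{m-1,m}\times_{H_{m-1}}X_{m-1}$. There we have $\det B_m=\det B_{m-1}\otimes\mathcal L$. So the projection formula and 1.4 give 1.7 as a distinguished triangle.

The complex $N_{0,j}$ is the one in 1.1, with
$$L=\operatorname{Sym}\big((\mathbb C^j)^*\big)\otimes(\mathbb C^j)^{\otimes d}\otimes{\det}^{-1}.$$
It is therefore concentrated in degree $0$. By induction on $m$ the same holds for every $N_{m,j}$, and the triangles are short exact sequences.

The description of the two maps comes from Proposition 1.2. Since $X_n$ is integral, elements of $N_{n,0}$ are determined by their components. The same then holds for the submodules $N_{m,j}\subseteq N_{m+j,0}$. Thus $N_{m-1,j+1}$ consists of the $g\in N_{m,j}$ with $g_f=0$ whenever $m\notin\operatorname{im}f$. Iterating gives 1.8. ∎

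**Remark 1.1.** The vanishing for $j=0$ goes back to a conjecture of Haiman [14], and serves here only as a tool. The comparison of sections on a cone with sections on its projectivization is an instance of the method of Teleman [20]. The description by components is modeled on Haiman's polygraphs [14] and on Scala's treatment [18] of the untwisted bundles $P_n\otimes B_n^{\otimes d}$.

From now on write $N(n,d)=N_{n,0}$, and $N^\circ(n,d)=N_{0,n}$ for the submodule 1.8. By (b) we have $N(n,d)=H^0(X_n,\omega_{X_n}\otimes B_n^{\otimes d})$, and so $S_n$ acts on it. The only invertible functions on the locus of distinct points are the constants. Hence our trivialization of $\mathcal O(-1)$ agrees, up to a constant, with the invariant volume form on $\mathbb C^{2n}$. The action is therefore
$$(\sigma g)_{\sigma f}=\sigma(g_f).$$

For an equivariant $A_s$-module or complex $M$, put
$$\operatorname{Ind}_s^nM=\operatorname{Ind}_{S_s\times S_{n-s}}^{S_n}\big(M\otimes\mathbb C[p_{s+1},\dots,p_n]\big).$$

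**Theorem 1.1.** *Let $F^s\subseteq N(n,d)$ consist of the $g$ with $g_f=0$ whenever $|\operatorname{im}f|<s$. Then, as $S_n$-equivariant modules,*
$$F^s/F^{s+1}\cong\operatorname{Ind}_s^nN^\circ(s,d)\qquad(0\le s\le n). \tag{1.9}$$
*These quotients vanish for $s>d$.*

**Proof.** Iterate the second map in 1.7 with $j=0$. This shows that the components of $g\in N(n,d)$ with $\operatorname{im}f\subseteq[s]$ form an element of $N(s,d)\otimes\mathbb C[p_{s+1},\dots,p_n]$. If $g\in F^s$, this element lies in $N^\circ(s,d)\otimes\mathbb C[p_{s+1},\dots,p_n]$ by 1.8. The same holds for every $s$-subset of $[n]$, by symmetry. We obtain an equivariant injection from the left side of 1.9 to the right side.

On the other hand, 1.7 gives for the bigraded Hilbert series
$$\operatorname{Hilb}N(n,d)=\sum_{s=0}^n\binom ns\frac{\operatorname{Hilb}N^\circ(s,d)}{\big((1-q)(1-t)\big)^{n-s}}.$$
This is the sum of the Hilbert series of the right sides of 1.9. So all the injections are bijections. Finally, no map $[d]\to[s]$ is onto when $s>d$. ∎

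We now turn to syzygies. For a bounded complex $M$ of finitely generated $S_n$-equivariant $A_n$-modules, define
$$w(M)=\max\big\{\,i+\ell(\lambda)-1:\ V_\lambda\text{ occurs in }H^i(M\otimes^L_{A_n}\mathbb C)\,\big\}, \tag{1.10}$$
with $\max\varnothing=-\infty$. Clearly $w(M[1])=w(M)-1$. For a distinguished triangle $M'\to M\to M''$, the long exact sequence gives
$$w(M)\le\max\big(w(M'),w(M'')\big),\qquad w(M'')\le\max\big(w(M),\,w(M')-1\big). \tag{1.11}$$
Adding a horizontal strip to a partition creates at most one new row. So Pieri's rule gives
$$w(\operatorname{Ind}_s^nM)\le w(M)+1. \tag{1.12}$$
Put
$$\Phi(\mathcal F)=R\Gamma(H_n,P_n\otimes\mathcal F),\qquad \varepsilon_n=\max_{I\in Z_n}w(R_I).$$
Then $0\le \varepsilon_n\le n-1$, and Theorem I.2 is the assertion that $\varepsilon_n=0$.

**Proposition 1.4.** *For $n\ge1$ and every vector bundle $\mathcal V$ on $H_n$,*
$$w(\Phi(\mathcal V))\le \varepsilon_n+n-1. \tag{1.13}$$

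**Proof.** Let $K_\lambda$ be the $V_\lambda$-multiplicity space in the Koszul complex of $x_1,y_1,\dots,x_n,y_n$ acting on $P_n$. It is a bounded complex of vector bundles, and it is exact outside $Z_n$.

Its fiber at $I\in Z_n$ computes the $V_\lambda$-part of $R_I\otimes^L\mathbb C$. So this fiber has no cohomology above degree $\varepsilon_n+1-\ell(\lambda)$. By Nakayama's lemma the same is true of $K_\lambda$.

The $V_\lambda$-part of $\Phi(\mathcal V)\otimes^L\mathbb C$ is $R\Gamma(K_\lambda\otimes\mathcal V)$. Since $\dim Z_n=n-1$, it has no cohomology above degree $\varepsilon_n+n-\ell(\lambda)$. ∎

**Proposition 1.5.** *Suppose that $\varepsilon_s=0$ for $1\le s<n$. Then*
$$w\big(\Phi((B_n^*)^{\otimes d})\big)\le d\qquad\text{for all }d<n. \tag{1.14}$$

**Proof.** Write $N^\vee=R\operatorname{Hom}_{A_s}(N,A_s)$. Grothendieck duality for $X_s\to\mathbb C^{2s}$, together with Proposition 1.3, gives
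$$\Phi\big((B_s^*)^{\otimes d}\big)\cong N(s,d)^\vee$$
equivariantly, up to a shift of the bigrading. We claim that
$$w\big(N^\circ(s,d)^\vee\big)\le s-1\qquad(0\le s<n). \tag{1.15}$$

For $s=0$ this is clear. For $s>0$, Theorem 1.1 gives a triangle
$$M'\to N(s,d)^\vee\to N^\circ(s,d)^\vee,$$
where $M'$ is an iterated extension of the complexes $\operatorname{Ind}_r^sN^\circ(r,d)^\vee$ with $r<s$. By induction and 1.12 we have $w(M')\le s-1$. By 1.13 we have $w(N(s,d)^\vee)\le s-1$. So 1.15 follows from 1.11.

Now let $d<n$. By Theorem 1.1, $N(n,d)^\vee$ is an iterated extension of the complexes $\operatorname{Ind}_s^nN^\circ(s,d)^\vee$ with $s\le d$. Each of these has $w\le s\le d$, by 1.15 and 1.12. ∎

**Proof of Theorem I.2.** We use induction on $n$. Let $I\in Z_n$, and choose generators $f_1,\dots,f_c$ of the ideal $I$. They define a section of $B_n^{\oplus c}$. A family of ideals of colength $n$ containing $I$ is constant, so the zero scheme of this section is the reduced point $I$.

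Let $\mathcal C$ be the Koszul complex of the section. Its term in degree $-d$ is a direct summand of a sum of copies of $(B_n^*)^{\otimes d}$. For $d<n$, 1.14 gives
$$w\big(\Phi(\mathcal C^{-d})[d]\big)\le0.$$
For $d\ge n$, 1.13 gives
$$w\big(\Phi(\mathcal C^{-d})[d]\big)\le \varepsilon_n+n-1-d\le \varepsilon_n-1.$$
Hence $w(\Phi(\mathcal C))\le\max(0,\varepsilon_n-1)$.

The cohomology sheaves of $\mathcal C$ are annihilated by the ideal of the point $I$. They are therefore direct sums of copies of the skyscraper sheaf $\mathcal O_I$, and $\mathcal H^0(\mathcal C)=\mathcal O_I$. Since $\Phi(\mathcal O_I)=R_I$, we get $w(\Phi(\tau_{<0}\mathcal C))\le \varepsilon_n-1$. Applying 1.11 to the triangle $\tau_{<0}\mathcal C\to\mathcal C\to\mathcal O_I$ yields
$$w(R_I)\le\max(0,\varepsilon_n-1).$$
Taking the maximum over $I$ gives $\varepsilon_n\le\max(0,\varepsilon_n-1)$. Thus $\varepsilon_n=0$. ∎

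**Proof of Theorem I.1.** Let $\mathfrak m$ be the ideal of the origin. By Theorem I.2, the module
$$J_\mu/\mathfrak mJ_\mu=\operatorname{Tor}_1^{A_n}(R_\mu,\mathbb C)$$
is a sum of representations $V_{(n-s,s)}$ with $0\le s\le n/2$. Each of these is generated by a vector fixed by $S_s\times S_{n-s}$. By Nakayama's lemma, $J_\mu$ is generated by the $S_n$-translates of its $S_s\times S_{n-s}$-invariant elements, for $s\le n/2$.

Such an invariant is a polynomial in the power sums of the first $s$ points and the power sums of the last $n-s$ points. The $\pi_{ab}$ lie in $J_\mu$ and generate all $S_n$-invariants of positive degree. So, modulo the $\pi_{ab}$, our invariant equals a symmetric polynomial $g(p_1,\dots,p_s)\in J_\mu$. Laplace expansion gives
$$g(\partial)\Delta_\mu=\sum_{D\subseteq\mu,\ |D|=s}\pm\,\big(g(\partial)\Delta_D\big)(p_1,\dots,p_s)\ \Delta_{\mu\setminus D}(p_{s+1},\dots,p_n).$$
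The determinants $\Delta_{\mu\setminus D}$ are linearly independent. Hence $g\in J_\mu$ if and only if $g\in\mathfrak a_s(\mu)$. ∎

## 2. Applications

We first turn Theorem I.1 into a finite list of equations. For a multiset $\gamma$ of $s$ cells, let $m_\gamma\in A_s^{S_s}$ be the sum of the distinct monomials whose exponent pairs form $\gamma$. Differentiating I.2 gives
$$m_\gamma(\partial)\Delta_D=\sum_{\gamma'}\Delta_{D-\gamma'}. \tag{2.1}$$
Here $\gamma'$ runs over the distinct orderings of $\gamma$, and the subtraction is entry by entry. A determinant is zero if its list has a repeated cell or a negative coordinate.

Let $\Gamma_s(\mu)$ be the following integer matrix. Its columns are indexed by the multisets $\gamma$ of $s$ cells of $\mu$. Its rows are indexed by the pairs $(D,D')$ of $s$-subsets of $\mu$. Its entry is the coefficient of $\Delta_{D'}$ in 2.1, which is a signed count of the ways of moving $D$ onto $D'$ by the steps $\gamma$.

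**Theorem 2.1.** *The ideal $J_\mu$ is generated by the following polynomials:*

1. *the power sums $\pi_{ab}$;*
2. *the monomials $x_i^ay_i^b$ with $(a,b)$ a minimal cell outside $\mu$;*
3. *the polynomials $\sum_\gamma c_\gamma\, m_\gamma(p_{i_1},\dots,p_{i_s})$, where $2\le s\le n/2$, $i_1<\dots<i_s$, and $c$ runs over a basis of the kernel of $\Gamma_s(\mu)$.*

*This kernel has dimension $\binom{n+s-1}{s}-\binom ns$.*

**Proof.** The monomials in (2) annihilate $\Delta_\mu$, and they generate $\mathfrak a_1(\mu)$. If $\gamma$ contains a cell outside $\mu$, then $m_\gamma$ lies in $\mathfrak a_s(\mu)$ and in the ideal generated by (2). A combination of the remaining $m_\gamma$ lies in $\mathfrak a_s(\mu)$ exactly when its coefficient vector is in the kernel of $\Gamma_s(\mu)$. So the first assertion follows from Theorem I.1.

The proof of that theorem also shows that
$$A_s^{S_s}/\mathfrak a_s(\mu)\cong R_\mu^{S_s\times S_{n-s}}.$$
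This space has dimension $\binom ns$, because $R_\mu$ is the regular representation. So $\Gamma_s(\mu)$ has rank $\binom ns$, and it has $\binom{n+s-1}s$ columns. ∎

For example, take $\mu=(2,2)$ and $s=2$. The kernel has dimension $10-6=4$. By 2.1, the polynomial $g=(x_1+x_2)(y_1+y_2)$ annihilates every $\Delta_D$. The four polynomials $g$, $(x_1+x_2)g$, $(y_1+y_2)g$ and $g^2$ are independent modulo the squares of the variables. Hence
$$J_{(2,2)}=\big(\pi_{ab},\ x_i^2,\ y_i^2,\ (x_i+x_j)(y_i+y_j)\ :\ i<j\big). \tag{2.2}$$

Theorem I.2 holds at every point of $Z_n$, so it also describes the equations of $X_n$ itself.

**Theorem 2.2.** *The ideal sheaf of $X_n$ in $H_n\times\mathbb C^{2n}$ is generated, locally on $H_n$, by the $S_n$-translates of its $S_s\times S_{n-s}$-invariant sections, for $0\le s\le n/2$.*

**Proof.** Let $\mathcal I$ be the ideal sheaf, and $\mathcal I'$ the subsheaf generated by these sections. Since $X_n$ is flat over $H_n$, the fiber of $\mathcal I$ at a point $(I,0)$ with $I\in Z_n$ is $\operatorname{Tor}_1^{A_n}(R_I,\mathbb C)$. By Theorem I.2 and Nakayama's lemma, $\mathcal I'=\mathcal I$ near $Z_n\times\{0\}$.

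The support of $\mathcal I/\mathcal I'$ is closed and stable under scaling of the plane. The closure of every scaling orbit meets $Z_n\times\{0\}$. So the support is empty. ∎

Our last application combines Theorem I.2 with Gorenstein duality. It confines each irreducible representation to an explicit range of the resolution.

**Theorem 2.3.** *Let $I\in Z_n$. If $V_\lambda$ occurs in $\operatorname{Tor}_i^{A_n}(R_I,\mathbb C)$, then*
$$\ell(\lambda)-1\le i\le 2n+1-\lambda_1. \tag{2.3}$$
*If $V_\lambda$ occurs in the sheaf $\operatorname{Tor}_i^{A_n}(P_n,\mathbb C)$ on $H_n$, then*
$$\ell(\lambda)-1\le i\le n-\lambda_1. \tag{2.4}$$
*In particular, a hook $\lambda$ can occur only in degree $i=\ell(\lambda)-1$, and its multiplicity sheaf is Cohen–Macaulay of dimension $n-1$ at every point of its support.*

**Proof.** The ring $R_I$ is Artinian and Gorenstein, its socle is the sign representation, and $S_n$ acts trivially on $\Lambda^{2n}\mathbb C^{2n}$. Therefore
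$$\operatorname{Tor}_{2n-i}^{A_n}(R_I,\mathbb C)\cong\operatorname{Tor}_i^{A_n}(R_I,\mathbb C)^*\otimes\operatorname{sgn}.$$
Applying Theorem I.2 to $\lambda$ and to its conjugate gives 2.3.

It follows that, near each point of $Z_n$, the complex $K_\lambda$ from the proof of Proposition 1.4 is equivalent to a complex of free modules in the homological degrees 2.3. Its homology is supported on $Z_n$, which has codimension $n+1$ in the smooth variety $H_n$. By the acyclicity lemma [17], this homology vanishes above degree
$$(2n+1-\lambda_1)-(n+1)=n-\lambda_1.$$
This proves 2.4.

For a hook, the two bounds in 2.4 coincide. The single homology sheaf then has local free resolutions of length at most $n+1$. Since its support has codimension at least $n+1$, it is Cohen–Macaulay of dimension $n-1$. ∎
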